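\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\su}{{\mathsf u}}
\newcommand{\sv}{{\mathsf v}}
\newcommand{\sw}{{\mathsf w}}
\newcommand{\sy}{{\mathsf y}}
\newcommand{\sz}{{\mathsf z}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sg}{{\mathsf g}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
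\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stability of large random switching systems:\\ The worst law never switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact Lyapunov exponent of a linear switching system whose modes are independent Gaussian matrices $G_1,\dots,G_n$ of a large dimension~$d$. With probability tending to one, it equals the largest spectral abscissa of the modes. This holds under arbitrary switching, and hence for every dwell time and every discretization step. It remains true when all modes are shifted to the boundary of stability: no switching law then amplifies a vector by more than~$C\sqrt d$. In discrete time, the joint spectral radius of the matrices $\mu I+G_j$, $\mu\ne0$, is with probability tending to one the largest of their spectral radii. For these ensembles, the conjecture that a typical family has the finiteness property therefore holds asymptotically in the dimension.
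\end{abstract}

\section{Introduction}

The object of this paper is the linear switching system
\begin{equation}\label{eq.main}
\dot\bx(t)=A(t)\bx(t),\qquad t\ge0,\qquad A(t)\in\cA=\{A_1,\dots,A_n\},
\end{equation}
where the \emph{modes} $A_j$ are real $d\times d$ matrices and the \emph{switching law} $A(\cdot)$ is measurable. A \emph{dwell time} $m>0$ admits only those laws that stay in each mode for a time at least~$m$. The value $m=0$ stands for arbitrary switching.

\subsection{Statement of the problem}

The \emph{Lyapunov exponent} $\sigma(\cA)$ is the supremum of the exponential growth rates of admissible trajectories. Constant laws are admissible for every~$m$, so
\begin{equation}\label{eq.lower}
\sigma(\cA)\ge\max_j\alpha(A_j),
\end{equation}
where the \emph{spectral abscissa} $\alpha(A)$ is the largest real part of an eigenvalue of~$A$. This inequality can be strict, since switching between stable modes can produce unbounded trajectories~\cite{L03}.

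The exponent can be computed by discretizing time and applying the invariant polytope algorithm~\cite{CGPS21,GP13}. Mejstrik and Protasov~\cite{MP24} proved that for $m>0$ the exponent $\sigma_h$ of the discretization with step~$h$ has an error of order~$h^2$. For Gaussian modes, which are their test class for general systems, the method reaches dimension about ten: for $d=9$ it encloses $\sigma(\cA)$ in an interval of length $0.4$ in about an hour. They also observe that one of the random matrices often dominates the others. We ask what the exponent of such a system is in the dimensions that computation does not reach.

This question is tied to a central conjecture on discrete-time systems. The \emph{joint spectral radius} of matrices $B_1,\dots,B_n$ is $\hat\rho=\lim_k\max\|B_{j_k}\cdots B_{j_1}\|^{1/k}$. It is NP-hard to approximate~\cite{TB97}. A product $\Pi$ of length~$k$ is \emph{leading}, or spectrum maximizing, if its spectral radius satisfies $\rho(\Pi)^{1/k}=\hat\rho$. A family with a leading product has the \emph{finiteness property}~\cite{LW95}, and exact algorithms depend on it. The property can fail~\cite{BM02}. Maesumi~\cite[Conjecture~8]{M08} conjectured that almost every family has it, and Guglielmi and Protasov~\cite{GP13} conjectured that their algorithm terminates almost always. The conjectures are supported by experiments and by results on special classes, notably on large regions of pairs of $2\times2$ matrices~\cite{L24}; see also~\cite{BL23}. We know of no earlier result of this kind for Gaussian families of large dimension.

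\subsection{Overview of the main results}

Theorem~\ref{th.cont} shows that for independent Gaussian modes, inequality~\eqref{eq.lower} is an \emph{equality} with probability tending to one as $d\to\infty$. No dwell time is needed. Such a system is stable if and only if each mode is stable, and its exponent is found by solving $n$ eigenvalue problems. In particular, May's stability threshold for a large random system~\cite{M72} does not move when an adversary switches between several independent interaction matrices. Theorem~\ref{th.disc} is the discrete-time counterpart. It gives the finiteness property, with a leading product of length one, for Gaussian matrices with any nonzero scalar shift.

The Euclidean norm does not reveal this fact. For entries of variance $1/d$, it bounds the exponent by $\sqrt2+o(1)$, whereas the abscissas tend to~$1$. The strong convergence of random matrices~\cite{HT05,S05} controls laws on a fixed time interval, so it can give the equality only up to~$o(1)$. An exact result requires laws of unbounded duration. Such a law can stay in one mode until the trajectory aligns with an extreme eigenvector, exploit the poor conditioning of that eigenvector, and return to the same matrix as often as it likes. We prove that every switch nevertheless costs a fixed factor (Theorem~\ref{th.fund}).

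Several known ideas enter the proof. Modelling independent Gaussian matrices by shifts with orthogonal ranges goes back to Voiculescu~\cite{V91}. The power-law decay of a single critical mode was found by Chalker and Mehlig~\cite{CM98} and studied rigorously in~\cite{EKR18}. Exposing a random matrix along one trajectory is the conditioning technique of Bolthausen~\cite{B14}, used for random rotations in~\cite{RSF19}. Estimating condition numbers of eigenvalues through a partial Schur form follows Fyodorov~\cite{F18}.

\subsection{The structure of the paper}

Section~\ref{sec:pre} collects the known facts that we use. The results are stated in Section~\ref{sec:fund}. They are proved in Section~\ref{sec:proof}, apart from a proposition on a single matrix, which is proved in Section~\ref{sec:one}.

Vectors are written in bold, $(\bx,\by)$ is the scalar product, $\|\cdot\|$ is the Euclidean or the operator norm, and $\|\cdot\|_F$ is the Frobenius norm. The number $n\ge2$ is fixed and $d$ is large. Positive constants $C,c$ do not depend on~$d$. An event holds \emph{with high probability} if its probability tends to one as $d\to\infty$.

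\section{Preliminary facts. Gaussian matrices and the shift}\label{sec:pre}

A \emph{Gaussian matrix} is a real $d\times d$ matrix with independent $N(0,1/d)$ entries. A \emph{Gaussian vector} has $d$ independent $N(0,1/d)$ coordinates. The standard concentration inequalities for such vectors~\cite{V18} are used without further comment.

\medskip\noindent\textbf{Theorem A.} \emph{Let $G$ be a Gaussian matrix. Then}
\begin{enumerate}
\item[(i)] \emph{$\|G\|\le3$ with high probability}~\cite{V18};
\item[(ii)] \emph{$(\alpha(G)-1)\sqrt{8d/\ln d}\to1$ in probability}~\cite{CESX22};
\item[(iii)] \emph{if $\omega_d\to\infty$, then with high probability all real eigenvalues of $G$ have modulus at most $1+\omega_d/\sqrt d$}~\cite{RS14}.
\end{enumerate}

Let $\zeta$ be an eigenvalue of $X=\sqrt d\,G$. An orthogonal change of basis brings $X$ to the form
\begin{equation}\label{eq.schur}
\begin{pmatrix}Z&Y\\0&X'\end{pmatrix}.
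\end{equation}
Here $Z=\zeta$ if $\zeta$ is real. If $\zeta=x+iy$ with $y>0$, then $Z=\bigl(\begin{smallmatrix}x&b\\-b'&x\end{smallmatrix}\bigr)$, where $b\ge b'>0$ and $bb'=y^2$. We put $\beta=b-b'$.

\medskip\noindent\textbf{Theorem B}~\cite{E97,EKS94}. \emph{Let $F(\zeta,X)\ge0$ be invariant under orthogonal conjugation of~$X$. Then}
\begin{align*}
\EE\sum_{\zeta\in\RR}F&=\frac1{2^{d/2}\Gamma(d/2)}\int_\RR e^{-\zeta^2/2}\,\EE\bigl[|\det(\zeta I-X')|\,F\bigr]\,d\zeta,\\
\EE\sum_{\operatorname{Im}\zeta>0}F&=\frac2{\pi(d-2)!}\int_{y>0}\int_0^\infty\frac{y\beta\,e^{-|\zeta|^2-\beta^2/2}}{\sqrt{\beta^2+4y^2}}\,\EE\bigl[|\det(\zeta I-X')|^2F\bigr]\,d\beta\,dx\,dy .
\end{align*}
\emph{The sums run over eigenvalues of~$X$. On the right, $F$ is evaluated at the matrix~\eqref{eq.schur}, in which $Y$ and $X'$ have independent $N(0,1)$ entries.}

\medskip
To treat continuous and discrete time together, we fix $h\in(0,1)$ and let $\varphi(\lambda)=\sum_k\pi_k\lambda^k$ be one of the functions
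\begin{equation}\label{eq.phi}
\varphi(\lambda)=e^{h(\lambda-1)}\qquad\text{or}\qquad\varphi(\lambda)=1-h+h\lambda .
\end{equation}
The coefficients of a power $\varphi^t$ form a Poisson or a binomial distribution. They are log-concave and do not exceed $C/\sqrt t$. We put
\[
\kappa=\pi_0(1-\pi_0)\le\tfrac14,\qquad \theta=(1-\kappa/2)^{1/4},
\]
and note that $\pi_0\le\theta^2$. For a matrix $G$ with $r=\rho(\varphi(G))\ge1$, let $\cF(G)$ be the set of functions
\[
f_{t,k}(\lambda)=\bigl(\varphi(\lambda)/r\bigr)^t(\lambda/4)^k,\qquad t,k=0,1,2,\dots
\]
It is closed under multiplication. The factor $\lambda/4$ is needed only for removing the dwell time.

Let $H^2$ be the space of real power series with the scalar product $\langle u,v\rangle=\sum_ku_kv_k$. Multiplication by $\lambda$ is the shift, an isometry of~$H^2$. On a random vector, a Gaussian matrix acts approximately as this shift. The cost of a switch comes from the following inequality.

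\begin{lemma}\label{l.shift}
If $f\in\cF(G)$ and $f\ne1$, then $\|fv\|^2\le\|v\|^2-\kappa\,v(0)^2$ for all $v\in H^2$.
\end{lemma}
\begin{proof}
For $k\ge1$, we have $\|\lambda^kv-v\|\ge|v(0)|$. Hence
\[
\|\varphi v\|^2=\|v\|^2-\sum_{l<k}\pi_l\pi_k\|\lambda^kv-\lambda^lv\|^2\le\|v\|^2-\kappa\,v(0)^2 .
\]
This proves the claim for $f=\varphi/r$, and it is obvious for $f=\lambda/4$. Further factors of these two kinds do not increase the norm.
\end{proof}

\section{The fundamental theorem}\label{sec:fund}

In this section $G_1,\dots,G_n$ are independent Gaussian matrices.

\begin{theorem}\label{th.cont}
There is a constant $C=C(n)$ such that, with high probability, all trajectories of system~\eqref{eq.main} with the modes $G_j-\alpha(G_j)I$ and arbitrary switching satisfy
\[
\|\bx(t)\|\le C\sqrt d\,\|\bx(0)\|,\qquad t\ge0 .
\]
\end{theorem}

All modes here have abscissa zero. The result is therefore not caused by one matrix happening to be larger than the others, and it survives any rescaling of the modes.

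\begin{corollary}\label{c.exp}
With high probability the following holds simultaneously for all $s_j>0$ and $\beta_j\in\RR$. The system with the modes $A_j=s_jG_j+\beta_jI$ satisfies
\[
\sigma(\cA)=\max_j\alpha(A_j)
\]
for every dwell time $m\ge0$. The exponents $\sigma_h$ of all its discretizations have the same value.
\end{corollary}
\begin{proof}
We have $A_j=s_j\bigl(G_j-\alpha(G_j)I\bigr)+\alpha(A_j)I$. The scalar terms multiply a trajectory by at most $\exp(t\max_j\alpha(A_j))$, and a change of time removes the factors~$s_j$. So the upper bound follows from Theorem~\ref{th.cont}. A dwell time or a discretization only restricts the set of laws, and it keeps the constant ones.
\end{proof}

\begin{theorem}\label{th.disc}
Let $\mu\ne0$ be real. With high probability the following holds simultaneously for all $s_j>0$. The matrices $B_j=s_j(\mu I+G_j)$ satisfy
\[
\hat\rho(B_1,\dots,B_n)=\max_j\rho(B_j),
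\]
and no product containing two different matrices $B_j$ is leading.
\end{theorem}

Both theorems follow from one estimate. A \emph{chain of length} $N$ is a product
\[
B=f_N(G_{j_N})\cdots f_1(G_{j_1}),\qquad j_{a+1}\ne j_a,\quad f_a\in\cF(G_{j_a})\setminus\{1\}.
\]
The length counts the changes of the matrix, however long each matrix is used.

\begin{theorem}\label{th.fund}
Let $\varphi$ be one of the functions~\eqref{eq.phi}. There is a constant $C=C(n,h)$ such that, with high probability, every chain $B$ of every length $N$ satisfies
\[
\|B\|\le C\sqrt d\;\theta^{N/2}.
\]
\end{theorem}

\begin{remark}
High probability cannot be replaced by probability one in Theorem~\ref{th.cont}. For every $d\ge2$, the families of stable modes that are destabilized by a periodic law form a nonempty open set, and this set has positive Gaussian measure.
\end{remark}

\begin{remark}
The results are asymptotic. They do not decide Maesumi's conjecture in any fixed dimension, and the proof gives no practical estimate of how large $d$ must be. The case $\mu=0$ of Theorem~\ref{th.disc} is not covered, because there $\kappa=0$.
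\end{remark}

\section{Proofs of the main results}\label{sec:proof}

A Gaussian matrix has the same distribution as $UTU^T$, where $T$ is Gaussian and $U$ is an independent uniformly distributed orthogonal matrix. We fix the matrices $T$, and with them all eigenvalues, and use only the randomness of the rotations. For a single chain, we show that a trajectory follows the shift model except on an event of extremely small probability. A union bound then covers all chains. The properties of $T$ needed for this are as follows.

\begin{definition}\label{d.reg}
Let $0<\varepsilon\le1/4$. A matrix $T$ with $\rho(\varphi(T))\ge1$ is \emph{$\varepsilon$-regular} if it has two properties.
\begin{enumerate}
\item[(R1)] Let $\bg_1,\bg_2$ be independent Gaussian vectors. For any $f,f'\in\cF(T)$ and $i,i'\in\{1,2\}$,
\[
\PP\Bigl\{\bigl|\bigl(f(T)\bg_i,f'(T)\bg_{i'}\bigr)-\delta_{ii'}\langle f,f'\rangle\bigr|>d^{-\varepsilon}\Bigr\}\le\exp(-d^{\varepsilon}).
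\]
\item[(R2)] The set $\{f(T):f\in\cF(T)\setminus\{1\}\}$ contains a $d^{-3}$-net, in the operator norm, with at most $\exp(d^{\varepsilon/2})$ elements.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p.reg}
There is $\varepsilon=\varepsilon(h)>0$ such that a Gaussian matrix is $\varepsilon$-regular with high probability.
\end{proposition}

The proof is given in Section~\ref{sec:one}. From now on, $W=2\sqrt{20nd/\kappa}$.

\subsection{One chain}

\begin{lemma}\label{l.chain}
Let $T_1,\dots,T_n$ be fixed $\varepsilon$-regular matrices. Let $G_j=U_jT_jU_j^T$, where the $U_j$ are independent uniformly distributed orthogonal matrices. Fix a constant $K$, and fix the indices $j_a$ and the functions $f_a$ of a chain $B$ of length $N\le K\ln d$. Then, for all $d\ge d_0(n,h,\varepsilon,K)$,
\[
\PP\bigl\{\|B\|>W\theta^N\bigr\}\le\exp(-d^\varepsilon/2).
\]
\end{lemma}

\begin{proof}
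\emph{Step 1. A forced trajectory.} We add an independent noise at every step. This keeps the successive vectors far from linearly dependent, which prevents the errors from growing exponentially.

Choose $j_0\ne j_1$. Put $F_0=0$, $F_a=f_a/\theta$ for $a\ge1$, and $\gamma_a=F_a(0)$. Since $0\le f_a(0)\le\pi_0\le\theta^2$, we have $0\le\gamma_a\le\theta$. Let $\bg_a^{j_a}$, $0\le a\le N$, be Gaussian vectors independent of each other and of the~$U_j$. Starting with $\by_{-1}^i=0$ for all $i$, define, with $j=j_a$,
\begin{equation}\label{eq.rec}
\begin{aligned}
\bz_a&=\sum\nolimits_{i\ne j}\by_{a-1}^i,\\
\by_a^j&=F_a(G_j)\by_{a-1}^j+\bigl(F_a(G_j)-\gamma_aI\bigr)\bz_a+U_j\bg_a^j,\\
\by_a^i&=\gamma_a\by_{a-1}^i\qquad(i\ne j).
\end{aligned}
\end{equation}
The sum $\by_a=\sum_i\by_a^i$ satisfies $\by_a=F_a(G_j)\by_{a-1}+U_j\bg_a^j$. Given the rotations, $\by_N$ is therefore a centred normal vector whose covariance is at least $\theta^{-2N}BB^T/d$. Hence $\|\by_N\|\ge\theta^{-N}\|B\|/(2\sqrt d)$ with conditional probability at least~$1/2$.

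Put $E_a=\sum_i\|\by_a^i\|^2$. Since $\|\by_N\|^2\le nE_N$, we obtain
\begin{equation}\label{eq.reduce}
\PP\bigl\{\|B\|>W\theta^N\bigr\}\le2\,\PP\{E_N>20/\kappa\}.
\end{equation}

\smallskip\noindent
\emph{Step 2. Exposing the rotations.} Put $\bw_a=\by_a^{j_a}$. Because of the noise, the vectors $\bw_0,\dots,\bw_N$ are almost surely linearly independent. Let $\be_0,\dots,\be_N$ be their Gram--Schmidt orthonormalization. We now introduce further Gaussian vectors $\bg_a^i$, $i\ne j_a$.

Suppose that $\be_l$, $U_i^T\be_l$ and $\bg_l^i$ have been exposed for all $l<a$ and all~$i$. Suppose also that, given these data, the $U_i$ are independent and uniform among the orthogonal matrices compatible with them. This is true for $a=0$. Let $j=j_a$. By~\eqref{eq.rec}, the vector $U_j^T\bw_a$ is a function of the exposed data and of $\bg_a^j$, and so is $U_j^T\be_a$. Exposing $\be_a$ thus reveals one more value of $U_j$ and nothing about the other rotations.

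For $i\ne j$, the vector $U_i^T\be_a$ is then uniform on the unit sphere of the orthogonal complement of the vectors $U_i^T\be_l$, $l<a$. We may therefore write
\begin{equation}\label{eq.fresh}
\be_a=\frac1{\nu_a^i}\Bigl(U_i\bg_a^i-\sum_{l<a}\bigl(\bg_a^i,U_i^T\be_l\bigr)\be_l\Bigr),\qquad i\ne j_a,
\end{equation}
where $\bg_a^i$ is a new Gaussian vector and $\nu_a^i>0$ is a normalizing factor. After these vectors are exposed, our supposition holds for $a+1$. All the vectors $\bg_a^i$ are independent.

Put $\delta=d^{-\varepsilon}$. Let $\mathcal P_j\subset\cF(T_j)$ consist of the products $\prod_{l\in S}f_l$ over all subsets $S$ of $\{l\ge1:j_l=j\}$, including the empty one. Consider the event on which
\begin{align}
\bigl|\bigl(f(T_j)\bg_a^j,f'(T_j)\bg_l^j\bigr)-\delta_{al}\langle f,f'\rangle\bigr|&\le\delta&&\text{for all $j,a,l$ and all $f,f'\in\mathcal P_j$},\label{eq.ev1}\\
\bigl|\bigl(\bg_a^j,U_j^T\be_l\bigr)\bigr|&\le\delta&&\text{for all $j$ and all $l<a$}.\label{eq.ev2}
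\end{align}
There are at most $2n(N+1)^24^N\le d^C$ conditions. Each fails with probability at most $\exp(-d^\varepsilon)$: for~\eqref{eq.ev1} by (R1), and for~\eqref{eq.ev2} because the scalar product is $N(0,1/d)$. In view of~\eqref{eq.reduce}, it suffices to prove that $E_N\le20/\kappa$ on this event. The rest of the proof is deterministic.

\smallskip\noindent
\emph{Step 3. Expansions.} A \emph{$j$-expansion} $\su$ is a formal linear combination of symbols $f\sg_l$ with $f\in\mathcal P_j$ and $0\le l\le N$. Let $|\su|$ be the sum of the moduli of its coefficients. Replacing $f\sg_l$ by $U_jf(T_j)\bg_l^j$ gives a vector $\Phi_j\su\in\RR^d$.

We also regard $\su$ as an element of $(H^2)^{N+1}$, in which $f\sg_l$ has the function $f$ in position~$l$ and zeros elsewhere. Then $\|\su\|\le|\su|$, and $\su(0)\in\RR^{N+1}$ denotes the vector of constant terms. By~\eqref{eq.ev1},
\begin{equation}\label{eq.iso}
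\bigl|(\Phi_j\su,\Phi_j\sv)-\langle\su,\sv\rangle\bigr|\le\delta\,|\su|\,|\sv| .
\end{equation}

Put $M=\ln^2d$. For large $d$, this number exceeds any fixed multiple of $N+1$, and $\delta M^C=o(1)$ for every~$C$. We prove four claims by induction on~$a$. The expansions in them involve only $f_l$ and $\sg_l$ with $l\le a$.
\begin{enumerate}
\item[(a)] $\bw_a=\Phi_{j_a}\sw_a$ with $|\sw_a|\le(a+1)M$. The $l$th coordinate of $\sw_a(0)$ is $\gamma_{l+1}\cdots\gamma_a$ if $l\le a$ and $j_l=j_a$, and it is zero otherwise.
\item[(b)] $|(\bw_a,\be_l)|\le\delta M^7$ whenever $j_l\ne j_a$.
\item[(c)] For every $i$, we have $\be_a=\Phi_i\se_a^i$ with $|\se_a^i|\le M^3$. If $i\ne j_a$, then $|\se_a^i-\sg_a|\le\delta M^4$.
\item[(d)] $E_a\le20/\kappa$.
\end{enumerate}
Assume the claims for all smaller indices. Put $j=j_a$ and $J=\{l\le a:j_l=j\}$.

\emph{Claim (a).} Write $\bz_a=\sum_{l<a}z_l\be_l$. By (d), $\|\bz_a\|\le C$. Each $\by_{a-1}^i$ is either zero or a multiple, with a factor in $[0,1]$, of some $\bw_b$ with $j_b=i$. So (b) gives $|z_l|\le n\delta M^7$ for $l\in J$. By (c), the expansion $\sz=\sum_{l<a}z_l\se_l^j$ of $\bz_a$ satisfies
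\begin{equation}\label{eq.z}
|\sz-\sz^\circ|\le\delta M^{11},\qquad\text{where }\ \sz^\circ=\sum_{l<a,\ l\notin J}z_l\sg_l .
\end{equation}
In particular, $|\sz|\le CN$.

Let $b$ be the element of $J$ preceding $a$, and put $\sy=\gamma_{b+1}\cdots\gamma_{a-1}\sw_b$. If there is no such $b$, put $\sy=0$. Then $\Phi_j\sy=\by_{a-1}^j$, and we define
\[
\sw_a=F_a\sy+(F_a-\gamma_a)\sz+\sg_a .
\]
The middle term vanishes at $\lambda=0$, which gives the stated constant terms. Since $b\le a-2$, we have $|F_a\sy|\le\theta^{-1}\gamma_{a-1}|\sw_b|\le aM$. Hence $|\sw_a|\le aM+CN\le(a+1)M\le M^2$.

\emph{Claim (b).} For $l>a$ the scalar product is zero. For $l<a$ with $l\notin J$, claim (a) gives $\langle\sw_a,\sg_l\rangle=0$. By (c) and~\eqref{eq.iso},
\[
|(\bw_a,\be_l)|\le M^2\cdot\delta M^4+2\delta M^2\le\delta M^7 .
\]

\emph{Claim (c).} Let $i\ne j$. By~\eqref{eq.ev1} and~\eqref{eq.ev2}, $\nu_a^i=1+O(\delta)$. Substituting the expansions $\se_l^i$ in~\eqref{eq.fresh} gives an expansion with $|\se_a^i-\sg_a|\le CN\delta M^3\le\delta M^4$.

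Now let $i=j$. Take $\xi\in\RR^J$, and let $\eta$ be the vector of constant terms of $\sum_{l\in J}\xi_l\sw_l$. By (a), $\xi_a=\eta_a$ and $\xi_l=\eta_l-\gamma_{l+1}\cdots\gamma_{l'}\eta_{l'}$, where $l'$ follows $l$ in~$J$. Hence
\[
\Bigl\|\sum_{l\in J}\xi_l\sw_l\Bigr\|\ge\|\eta\|\ge\tfrac12\|\xi\| .
\]
Let $\bw_l'$ be the projection of $\bw_l$ onto the span of $\{\be_k:k\in J\}$. By~\eqref{eq.iso} and (b), we get $\|\sum_{l\in J}\xi_l\bw_l'\|\ge\|\xi\|/3$. The vectors $\bw_l'$, $l\in J$, therefore form a basis of that span, and $\be_a=\sum_{l\in J}\xi_l\bw_l'$ for some $\xi$ with $\|\xi\|\le3$. We put
\[
\se_a^j=\sum_{l\in J}\xi_l\Bigl(\sw_l-\sum_{k<l,\ k\notin J}(\bw_l,\be_k)\,\se_k^j\Bigr).
\]
Then $\Phi_j\se_a^j=\be_a$ and $|\se_a^j|\le3(N+1)(M^2+1)\le M^3$.

\smallskip\noindent
\emph{Step 4. The energy estimate.} It remains to prove (d). Put $D_a=\sum_{i\ne j_a}\|\by_{a-1}^i\|^2$. By (b) and (d), the scalar products of distinct vectors $\by_{a-1}^i$ are $o(1)$. Hence $\|\sz^\circ\|^2=\|\bz_a\|^2+o(1)=D_a+o(1)$.

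Let $\sv=\sy+\sz^\circ$. The element $\sz^\circ$ consists of constants in positions outside $J$, and in those positions the constant terms of $\sy$ vanish. Together with~\eqref{eq.iso}, this gives
\[
\|\sv\|^2=E_{a-1}+o(1),\qquad\|\sv(0)\|^2\ge D_a-o(1).
\]
The three elements $F_a\sv-\gamma_a\sz^\circ$, $\sz^\circ$ and $\sg_a$ are mutually orthogonal. By~\eqref{eq.z}, the sum of the first and the third differs from $\sw_a$ by $O(\delta M^{11})$. Therefore
\[
E_a=\|\bw_a\|^2+\gamma_a^2D_a=\|F_a\sv\|^2+1+o(1).
\]
Thus $E_0\le2$. For $a\ge1$, Lemma~\ref{l.shift}, applied in each position, yields
\begin{equation}\label{eq.energy}
\theta^2E_a\le E_{a-1}-\kappa D_a+2 .
\end{equation}
In particular, $E_1\le5$.

Let $a\ge2$. Since $j_a\ne j_{a-1}$, we have $\|\by_{a-1}^{j_a}\|^2\le D_{a-1}$, and so $D_a\ge E_{a-1}-D_{a-1}$. Applying~\eqref{eq.energy} for $a$ and for $a-1$, and then $D_{a-1}\le E_{a-2}$, we obtain
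\begin{align*}
\theta^4E_a&\le(1-\kappa)\theta^2E_{a-1}+\kappa D_{a-1}+2\\
&\le(1-\kappa)E_{a-2}+\kappa^2D_{a-1}+4\ \le\ \bigl(1-\tfrac34\kappa\bigr)E_{a-2}+4 .
\end{align*}
As $\theta^4=1-\kappa/2$, this gives $E_a\le(1-\kappa/4)E_{a-2}+5\le20/\kappa$. The induction is complete.
\end{proof}

\subsection{All switching laws}

\begin{proof}[Proof of Theorem~\ref{th.fund}]
Write $G_j=U_jT_jU_j^T$ as above. By Proposition~\ref{p.reg}, we may assume that the $T_j$ are fixed and $\varepsilon$-regular. Let $N_0=O(\ln d)$ be the least integer with $2W\theta^{N_0/2}\le1$.

At most $N_0\bigl(n\exp(d^{\varepsilon/2})\bigr)^{N_0}$ chains of lengths $N\le N_0$ have all their factors in the nets from (R2). By Lemma~\ref{l.chain}, with high probability each such chain $B'$ satisfies $\|B'\|\le W\theta^N$.

We claim that then every chain $B$ of length $N\le N_0$ satisfies $\|B\|\le2W\theta^N$. Let $B'$ be obtained by replacing each factor of $B$ with the nearest element of the net. Write $B-B'$ as a telescoping sum. Each term is the product of a shorter part of $B$, a matrix of norm at most $d^{-3}$, and a part of~$B'$. By induction on~$N$,
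\[
\|B-B'\|\le2NW^2d^{-3}\theta^{N-1}\le W\theta^N,
\]
which proves the claim.

In particular, chains of length $N_0$ have norm at most $\theta^{N_0/2}$. Cutting an arbitrary chain into such pieces and a remainder gives $\|B\|\le2W\theta^{N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.disc}]
Since $-G_j$ is also Gaussian, we may assume $\mu>0$. Take the second function in~\eqref{eq.phi} with $h=1/(1+\mu)$. Then $B_j/\rho(B_j)=f_{1,0}(G_j)$, so every product of these normalized matrices is a chain. By Theorem~\ref{th.fund} the products are bounded, which gives the value of~$\hat\rho$. If a normalized product contains two different matrices, then its $k$th power is a chain of length at least~$k$. Its spectral radius is therefore at most $\theta^{1/2}<1$, and the original product is not leading.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.cont}]
Take the first function in~\eqref{eq.phi}, with a small absolute constant $h$ to be chosen below. Assume the conclusion of Theorem~\ref{th.fund} and the bounds $\|G_j\|\le3$. Put $A_j=G_j-\alpha(G_j)I$, so that $e^{hA_j}=f_{1,0}(G_j)$. A \emph{word} is a possibly empty product of the matrices $G_j/4$. A product of $k$ matrices $A_j$ is a linear combination of words whose coefficients have total modulus at most~$7^k$.

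Consider an arbitrary law on an interval of length~$h$. Let $p_j$ be the fraction of time spent in mode~$j$, and put $\tau=1-\max_jp_j$. We claim that the transition matrix over this interval is
\begin{equation}\label{eq.block}
\sum_jp_je^{hA_j}+R,
\end{equation}
where $R$ is a series in words whose coefficients have total modulus at most $C_0h^2\tau$, with an absolute constant~$C_0$.

To see this, compare the Peano--Baker series $\sum_k\int_{t_1<\dots<t_k}A(t_k)\cdots A(t_1)$ with the Taylor series of $\sum_jp_je^{hA_j}$. The terms of orders $0$ and $1$ coincide. Let $p_i=\max_jp_j$. In order $k\ge2$, the integrand equals $A_i^k$ outside a set of measure at most $k\tau h^k/k!$. The corresponding Taylor term differs from $h^kA_i^k/k!$ by $\sum_{j\ne i}p_j(A_j^k-A_i^k)h^k/k!$. So the total modulus of the coefficients of $R$ is at most $\sum_{k\ge2}(2k+2)\tau(7h)^k/k!\le C_0h^2\tau$.

Now take $L$ consecutive intervals, with parameters $p_{a,j}$ and $\tau_a$, and expand the product of the matrices~\eqref{eq.block}. Give interval $a$ the label $i_a=j$ if the term $e^{hA_j}$ is chosen, and the label $i_a=*$ if a word from $R$ is chosen. Every resulting product is a chain or the identity. Its length is at least
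\[
\#\{a<L:\ i_a\ne*,\ i_a\ne i_{a+1}\}-\#\{a:\ i_a=*\}.
\]
Put $\vartheta=\theta^{1/2}$, so that $1/2\le\vartheta\le1-\kappa/16$. By Theorem~\ref{th.fund}, the norm of the transition matrix over the $L$ intervals is at most $C\sqrt d\,\sum_{i_1,\dots,i_L}\prod_a\omega_a$, where
\[
\omega_a=\begin{cases}2C_0h^2\tau_a&\text{if }i_a=*,\\ \vartheta\,p_{a,i_a}&\text{if }i_a\ne*,\ a<L\text{ and }i_a\ne i_{a+1},\\ p_{a,i_a}&\text{otherwise.}\end{cases}
\]
For $a<L$ and any value of $i_{a+1}$,
\[
\sum_{i_a}\omega_a\le1-(1-\vartheta)\tau_a+2C_0h^2\tau_a .
\]
Since $\kappa=e^{-h}(1-e^{-h})\sim h$ as $h\to0$, we can fix $h$ so that $2C_0h^2\le\kappa/16$. Then the right-hand side is at most one. Summing over $i_1,i_2,\dots,i_L$ in this order bounds the whole sum by~$2$. A final interval shorter than $h$ contributes a factor of at most~$e^{6h}$.
\end{proof}

\section{Powers of a single Gaussian matrix}\label{sec:one}

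In this section $G$ is a Gaussian matrix, and we prove Proposition~\ref{p.reg}. The powers $\varphi(G)^t$ are treated in three ranges, separated by
\[
t_1=\lceil d^{1/16}\rceil\qquad\text{and}\qquad t_2=\bigl\lfloor10^{-3}\sqrt{d\ln d}\bigr\rfloor .
\]

\subsection{Short times}

\begin{lemma}\label{l.short}
With high probability, $G$ has the following property. For independent Gaussian vectors $\bg_1,\bg_2$, the inequalities
\[
\bigl|(G^k\bg_i,G^l\bg_{i'})-\delta_{kl}\delta_{ii'}\bigr|\le d^{-1/11},\qquad k,l\le11t_1,\quad i,i'\in\{1,2\},
\]
all hold with probability at least $1-\exp(-\sqrt d)$.
\end{lemma}
\begin{proof}
Put $L=11t_1$. Orthonormalize $\bg_1,\bg_2$ to get $\be_1,\be_2$, and let $\be_{k+2}$ be the normalized component of $G\be_k$ orthogonal to $\be_1,\dots,\be_{k+1}$. Given $\bg_1,\bg_2$ and $G\be_1,\dots,G\be_{k-1}$, the vectors $\be_1,\dots,\be_{k+1}$ are fixed and $G\be_k$ is a Gaussian vector. So, outside an event of joint probability $\exp(-cd^{3/5})$,
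\[
\|\bg_i-\be_i\|\le d^{-1/5}\quad(i=1,2),\qquad\|G\be_k-\be_{k+2}\|\le d^{-1/5}\quad(k\le2L).
\]
On the span of $\be_1,\dots,\be_{2L}$, the matrix $G$ then differs from the isometry $\be_k\mapsto\be_{k+2}$ by at most $\sqrt{2L}\,d^{-1/5}$. Hence $\|G^k\be_i-\be_{i+2k}\|\le CL^{3/2}d^{-1/5}\le Cd^{-1/10}$ for $k\le L$ and $i=1,2$. As $\bg_1,\bg_2$ lie in the span of $\be_1,\be_2$, the stated inequalities follow. It remains to apply Markov's inequality to their probability of failure given~$G$.
\end{proof}

\subsection{Intermediate times}

\begin{lemma}\label{l.mom}
Let $p(\lambda)=\sum_{k\le L}p_k\lambda^k$, $L\ge1$, be a partial sum of the Taylor series of~$\varphi^t$. Then
\[
\EE\bigl(\|p(G)\|_F^2/d\bigr)^3\le Ct^{-3/2}\exp(36L^2/d).
\]
\end{lemma}
\begin{proof}
Let $\be$ be the first coordinate vector. Put
\[
S_N=\sum_{k+l=N}(G^k\be,G^l\be),\qquad m(N_1,N_2,N_3)=\EE\,S_{N_1}S_{N_2}S_{N_3}.
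\]
We first prove the identity
\begin{equation}\label{eq.exact}
\sum_{N_1+N_2+N_3=2Q}m(N_1,N_2,N_3)=\binom{Q+2}2\prod_{i=0}^{Q-1}\Bigl(1+\frac{6+2i}d\Bigr).
\end{equation}

For $z>0$, let $\bv_z=(I-zG)^{-1}\be$. Let $F$ be smooth and compactly supported in $\RR^d\setminus\{0\}$. The Kac--Rice formula~\cite[Ch.~6]{AW09} for the equation $(I-zG)\bv=\be$ reads
\[
\EE\bigl[F(\bv_z)\operatorname{sgn}\det(I-zG)\bigr]=\int F(\bv)\,\EE\bigl[\det(I-zG)\bigm|(I-zG)\bv=\be\bigr]\,\phi_{\bv}(\be)\,d\bv,
\]
where $\phi_\bv$ is the density of the distribution $N(\bv,z^2\|\bv\|^2I/d)$.

Take an orthonormal basis beginning with $\bv/\|\bv\|$. Under the condition, the first column of $I-zG$ is $\be/\|\bv\|$. The other columns are independent, and their means are the other basis vectors. By multilinearity, the conditional mean of the determinant is $(\be,\bv)/\|\bv\|^2$. Now substitute $\bu=\bv/\|\bv\|^2$. Then $\|\bv-\be\|/\|\bv\|=\|\bu-\be\|$ and $d\bv=\|\bu\|^{-2d}d\bu$, so
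\[
\EE\bigl[F(\bv_z)\operatorname{sgn}\det(I-zG)\bigr]=\EE\Bigl[F\bigl(\bu/\|\bu\|^2\bigr)\,u_1\|\bu\|^{-d}\Bigr],\qquad\bu=\be+z\bg,
\]
where $\bg$ is a Gaussian vector.

Choose $F(\bv)=\|\bv\|^6$ near $\be$, and compare the asymptotic expansions of the two sides as $z\to0$ with $d$ fixed. The event $\|G\|>z^{-1/2}$ has probability smaller than any power of $z$, and outside it we can expand $\bv_z=\sum_kz^kG^k\be$. So the coefficient of $z^{2Q}$ on the left is the left-hand side of~\eqref{eq.exact}. On the right, it is the value of $\Delta^Q\bigl(u_1\|\bu\|^{-d-6}\bigr)/\bigl(Q!\,(2d)^Q\bigr)$ at~$\be$. Since $\Delta(u_1\|\bu\|^{-s})=s(s-d)\,u_1\|\bu\|^{-s-2}$, identity~\eqref{eq.exact} follows.

Next we bound the individual terms of~\eqref{eq.exact}. Each $(G^k\be,G^l\be)$ is a polynomial in the entries of $G$ with nonnegative coefficients, so all terms in Wick's formula for $m$ are nonnegative. In
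\[
(G^{k+1}\be,G^{l+1}\be)=\sum_{i,j,j'}G_{ij}G_{ij'}(G^k\be)_j(G^l\be)_{j'},
\]
pairing the two displayed entries of $G$ with each other gives exactly $(G^k\be,G^l\be)$. Hence $m$ does not decrease when one of its arguments is increased by~$2$.

Let all $N_i\le2L$. If their sum is odd, then $m(N_1,N_2,N_3)=0$. Otherwise we average $m(N_1+2l_1,N_2+2l_2,N_3+2l_3)$ over the $\binom{L+2}2$ nonnegative triples with $l_1+l_2+l_3=L$, and apply~\eqref{eq.exact} with $Q\le4L$. This gives
\[
m(N_1,N_2,N_3)\le16\exp(36L^2/d).
\]

By log-concavity, $p_kp_l\le p_{\lfloor N/2\rfloor}p_{\lceil N/2\rceil}$ whenever $k+l=N$. The sum of these upper bounds over $N$ is at most $2\max_kp_k\le C/\sqrt t$. Using nonnegativity once more, we obtain $\EE\|p(G)\be\|^6\le Ct^{-3/2}\exp(36L^2/d)$. The same holds for every coordinate vector, and Jensen's inequality completes the proof.
\end{proof}

\subsection{Long times}

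Put $q=0$ for the first function in~\eqref{eq.phi} and $q=h$ for the second, and let
\[
\psi(\lambda)=(1-q)(\operatorname{Re}\lambda-1)+\tfrac q2\bigl(|\lambda|^2-1\bigr)\ \ge\ \operatorname{Re}\lambda-1 .
\]
In the first case $|\varphi|=e^{h\psi}$, and in the second $|\varphi|^2=1+2h\psi$. In both cases $|\varphi|\le e^{h\psi}$. Almost surely the eigenvalues $\lambda$ of $G$ are simple. Let $\Pi_\lambda$ be their spectral projectors. These have rank one, so $\|\Pi_\lambda\|_F=\|\Pi_\lambda\|$.

\begin{lemma}\label{l.edge}
If $\sqrt d\le s\le\sqrt d\,\ln d$, then
\[
\EE\sum_\lambda\|\Pi_\lambda\|e^{s\psi(\lambda)}\le C\sqrt d\,e^{s^2/(4d)},\qquad
\EE\sum_{\lambda\notin\RR}e^{s\psi(\lambda)}\le Cd^{1/4}e^{s^2/(8d)} .
\]
\end{lemma}
\begin{proof}
Put $\zeta=\sqrt d\,\lambda$ and use the form~\eqref{eq.schur}, with $X'$ of size~$N$. Let $\ell$ be a unit left eigenvector of $Z$ for $\zeta$, and let $\Pi_Z$ be the corresponding projector of~$Z$. Then
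\[
\|\Pi_\lambda\|^2=\|\Pi_Z\|^2\bigl(1+\|\ell Y(\zeta I-X')^{-1}\|^2\bigr).
\]
The mean of the last bracket over $Y$ is $1+\|(\zeta I-X')^{-1}\|_F^2$. For real $\zeta$ we have $\|\Pi_Z\|=1$, and otherwise $\|\Pi_Z\|=\sqrt{\beta^2+4y^2}/(2y)$.

Distinct square-free monomials in the entries of $X'$ are orthonormal. Expanding the determinant and the minors therefore gives
\[
\EE|\det(\zeta I-X')|^2=N!\sum_{k\le N}\frac{|\zeta|^{2k}}{k!},\qquad
\EE\|\operatorname{adj}(\zeta I-X')\|_F^2=N!\sum_{k\le N}(N-k)\frac{|\zeta|^{2k}}{k!}.
\]
Let $\xi$ be a Poisson variable with mean $d|\lambda|^2$, and put $V(\lambda)=\EE\max\{d-\xi,0\}$. We insert these formulas in Theorem~B and apply the Cauchy--Schwarz inequality. In the complex case, the factor $\|\Pi_Z\|\ge1$ turns the integral over $\beta$ into $\frac12\int_0^\infty\beta e^{-\beta^2/2}d\beta=\frac12$. In the real case, we use $\sqrt{(d-1)!}\le Cd^{1/4}2^{d/2}\Gamma(d/2)$. In the variable $\lambda$, this gives three bounds:
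\begin{itemize}
\item nonreal eigenvalues have mean density at most $d\,\PP\{\xi\le d\}$;
\item nonreal eigenvalues with weights $\|\Pi_\lambda\|$ have mean density at most $d\,V^{1/2}$;
\item real eigenvalues with weights $\|\Pi_\lambda\|$ have mean density at most $Cd^{3/4}V^{1/2}$ on the real line.
\end{itemize}

Write $\lambda=(1+u)e^{i\omega}$. If $u\le0$, then $V\le2d|u|+\sqrt d$. If $u\ge0$, then for every $k\le d$ the probability $\PP\{\xi=k\}$ is at most $e^{-d\,I(u)}$ times its value at $u=0$, where
\[
I(u)=2u+u^2-2\ln(1+u)\ge\max\{u^2,\,2u^2-u^3\}.
\]
So in this case $\PP\{\xi\le d\}\le e^{-d\,I(u)}$ and $V\le\sqrt d\,e^{-d\,I(u)}$. Moreover,
\[
\psi(\lambda)=u+\tfrac q2u^2-(1-q)(1+u)(1-\cos\omega).
\]
It follows that the regions $u<-1/2$ and $u>d^{-1/3}$ contribute $o(1)$ to both sums. In the remaining region, the integral over $\omega$ gives a factor $Cs^{-1/2}\le Cd^{-1/4}$. The real and the nonreal parts of the first sum are thus both bounded by
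\[
Cd^{3/4}\Bigl(\int_{-\infty}^0\bigl(d|u|+\sqrt d\bigr)^{1/2}e^{su/2}\,du+d^{1/4}\int_0^\infty e^{su-du^2}\,du\Bigr)\le C\sqrt d\,e^{s^2/(4d)}.
\]
The second sum is bounded by
\[
Cd^{3/4}\Bigl(\int_{-\infty}^0e^{su/2}\,du+\int_0^\infty e^{su-2du^2}\,du\Bigr)\le Cd^{1/4}e^{s^2/(8d)}.\qedhere
\]
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Proposition~\ref{p.reg}]
All statements about $G$ below hold with high probability. By Theorem~A, $\|G\|\le3$ and
\begin{equation}\label{eq.r}
r=\rho(\varphi(G))\ge e^{hx},\qquad\text{where }\ x=(1-o(1))\sqrt{\ln d/(8d)}
\end{equation}
is a deterministic number. Put $P=\varphi(G)/r$, $\varepsilon_0=h/4000$ and $\varepsilon=\varepsilon_0/3$.

We shall truncate Taylor series as follows. If $t\le t'$, then deleting the terms of degree above $10t'$ from $\varphi^t$ changes this function in $H^2$, and changes the matrix $\varphi(G)^t$, by at most $2^{-10t'}\varphi(6)^t\le e^{-t'}$.

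\smallskip\noindent
\emph{Decay of the powers.} We show that
\begin{equation}\label{eq.decay}
\|P^t\|_F\le d^{1/2-\varepsilon_0}\qquad\text{for all }t\ge t_1 .
\end{equation}
For $t_1\le t\le t_2$, apply Lemma~\ref{l.mom} with $L=10t$. The sum of the resulting bounds over these $t$ is at most $Cd^{-1/32+0.0036}\le d^{-1/40}$. By Markov's inequality, all the truncated powers have Frobenius norm at most $d^{1/2-1/300}$. Since $r\ge1$, this gives~\eqref{eq.decay} for $t\le t_2$.

For larger $t$, apply Lemma~\ref{l.edge} with $s=ht_2$. Together with~\eqref{eq.r} and Markov's inequality, it gives
\begin{equation}\label{eq.sum}
\sum_\lambda\|\Pi_\lambda\|\,\bigl(|\varphi(\lambda)|/r\bigr)^{t_2}\le\sqrt d\,\ln d\;e^{s^2/(4d)-sx}\le d^{1/2-\varepsilon_0}.
\end{equation}
As $|\varphi(\lambda)|\le r$ for all eigenvalues, the left-hand side bounds $\|P^t\|_F$ for every $t\ge t_2$.

\smallskip\noindent
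\emph{Property (R1).} Call $f_{t,k}$ \emph{short} if $t,k<t_1$. Up to an error $e^{-t_1}$, a short function is a polynomial of degree at most $11t_1$ whose coefficients are nonnegative and have sum at most one. So Lemma~\ref{l.short} gives (R1) for two short functions. On the event of that lemma we also have $\|f(G)\bg_i\|\le2$ for all short~$f$.

Now let $f=f_{t,k}$ not be short. If $t\ge t_1$, then $\|f\|\le Ct_1^{-1/4}$ and $\|f(G)\|_F\le d^{1/2-\varepsilon_0}$ by~\eqref{eq.decay}. Hence $\|f(G)\bg_i\|\le d^{-\varepsilon_0/2}$ outside an event of probability $\exp(-d^{\varepsilon_0}/8)$. If $t<t_1\le k$, then $\|f\|\le4^{-t_1}$ and $\|f(G)\bg_i\|\le(3/4)^{t_1}\|P^t\bg_i\|\le2(3/4)^{t_1}$. So whenever one of $f,f'$ is not short, both scalar products in (R1) are $O(d^{-\varepsilon_0/2})$ with the required probability.

\smallskip\noindent
\emph{Property (R2).} It suffices to cover the set by $\exp(d^{\varepsilon/2})$ balls of radius $d^{-3}/2$. By (R1), $\|f(G)\bg_1\|\le2$ with probability greater than $1/2$, and hence $\|f(G)\|\le4\sqrt d$ for all $f\in\cF(G)$. Since $\|G/4\|\le3/4$, one ball covers all $f_{t,k}(G)$ with $k\ge C\ln d$. For each smaller $k$, a covering of the powers $P^t$ gives a covering of the matrices $f_{t,k}(G)$ of the same size.

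For $t\le d^2$, we use a separate ball for each~$P^t$. To treat $t>d^2$, let $\Lambda$ be the set of eigenvalues with $|\varphi(\lambda)|\ge re^{-1/d}$. They satisfy $\psi(\lambda)\ge x'$, where $x'=x-1/(hd)$. None of them is real, by Theorem~A(iii). The second estimate of Lemma~\ref{l.edge}, with $s=4dx'$, bounds the mean number of nonreal eigenvalues with $\psi\ge x'$ by
\[
Cd^{1/4}e^{-2d(x')^2}=d^{o(1)} .
\]
Thus $\#\Lambda\le d^{\varepsilon/4}$. By~\eqref{eq.sum}, the eigenvalues outside $\Lambda$ contribute at most $\sqrt d\,e^{-d/2}$ to $P^t$ when $t>d^2$. The remaining part of $P^t$ lies in a ball of radius $\sqrt d$ in the span of $\{\Pi_\lambda:\lambda\in\Lambda\}$. That ball is covered by $(Cd^4)^{2\#\Lambda}$ balls of radius $d^{-3}/4$. The total number of balls is therefore at most $\exp(Cd^{\varepsilon/4}\ln d)\le\exp(d^{\varepsilon/2})$.
\end{proof}

\end{document}
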